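\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{IntroTheorem}{Theorem}
\newtheorem{IntroProposition}[IntroTheorem]{Proposition}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Canonical heights for surface automorphisms]
{Canonical heights for surface automorphisms of positive entropy
as limits of an ample height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi attached a canonical height to every automorphism of positive
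entropy of a smooth projective surface over a number field. He showed that it
vanishes exactly at the periodic points and on the finitely many periodic
curves, and that it has the Northcott property away from these curves. We give
a short proof of this theorem, in which the canonical height is the limit of
an ample height along orbits. Apart from Weil's height machine, the proof needs
only classical Hodge theory and the Riemann--Roch theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Consider an automorphism $f$ of a smooth, geometrically connected, projective
surface $X$, both defined over a number field $K\subset\CC$. Write $\lambda$
for the spectral radius of $f^*$ on $H^{1,1}(X_\CC,\RR)$. We assume throughout
that $\lambda>1$. By the theorems of Gromov and Yomdin, this says that the
topological entropy of $f$, which equals $\log\lambda$, is positive.

A point, or an irreducible curve on $X_\CC$, is \emph{$f$-periodic} if some
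$f^k$ with $k\geq1$ maps it onto itself. Choose an ample divisor $H$ on $X$
with a height function $h_H\colon X(\Kb)\to\RR$. For a point $x$ that is not
$f$-periodic, put
\[
  N^+_{f,x}(T):=\#\{n\geq1\mid h_H(f^n(x))\leq T\}.
\]

Our purpose is to give a simple proof of the three statements below. They are
the main results of Kawaguchi \cite{Ka}, and they extend Silverman's work
\cite{Si} on $K3$ surfaces in $\mathbb{P}^2\times\mathbb{P}^2$.

\begin{IntroProposition}[cf. Proposition~\ref{prop:curves}]
\label{prop:A}
An automorphism of positive entropy of a smooth complex projective surface has
at most finitely many periodic curves.
\end{IntroProposition}

Let $E$ be the union of the $f$-periodic curves. It is defined over $\Kb$, and
it may be empty.

\begin{IntroTheorem}[cf. \S\ref{sec:canonical}]
\label{thm:B}
The surface $X$ carries a nef and big $\RR$-divisor $D$ such that
\begin{equation}
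\label{eqn:D}
  f^*D+f^{-1*}D\sim_\RR(\lambda+\lambda^{-1})D.
\end{equation}
For every such $D$, exactly one function $\hh_D\colon X(\Kb)\to\RR$ satisfies
the following two conditions.
\begin{enumerate}
\item[(i)] $\hh_D$ is a height function for $D$.
\item[(ii)] $\hh_D\circ f+\hh_D\circ f^{-1}=(\lambda+\lambda^{-1})\hh_D$.
\end{enumerate}
This function has three further properties.
\begin{enumerate}
\item[(iii)] $\hh_D\geq0$ on $X(\Kb)$.
\item[(iv)] The zero set of $\hh_D$ is the union of $E(\Kb)$ and the set of
$f$-periodic points.
\item[(v)] For all $d$ and $T$, only finitely many $x\in(X\setminus E)(\Kb)$
satisfy both $[K(x):K]\leq d$ and $\hh_D(x)\leq T$.
\end{enumerate}
\end{IntroTheorem}

\begin{IntroTheorem}[cf. \S\ref{sec:arithmetic}]
\label{thm:C}
With the same notation, the following hold.
\begin{enumerate}
\item[(1)] The height $h_H$ is bounded on the set of $f$-periodic points of
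$(X\setminus E)(\Kb)$.
\item[(2)] Every other point $x$ of $(X\setminus E)(\Kb)$ satisfies
\[
  \lim_{T\to+\infty}\frac{N^+_{f,x}(T)}{\log T}=\frac1{\log\lambda}.
\]
\end{enumerate}
\end{IntroTheorem}

Divisors $D$ and $H$ defined over $\Kb$ are covered by enlarging $K$. We also
recover the uniform count of two-sided orbits in \cite[Theorem~6.5(2)]{Ka}. We
do not revisit the complements in \cite{Ka} on the genus of the components of
$E$ and on orbits inside $E$.

\smallskip
Let us recall the known proofs. Kawaguchi starts from two nef eigenclasses of
$f^*$ in the N\'eron--Severi space. He lifts them to eigendivisors $D_\pm$,
using Cantat's classification \cite{Ca1} and a computation on abelian
surfaces, and he descends $D_\pm$ and $E$ to $\Kb$ using Picard and Hilbert
schemes. He makes $D_++D_-$ ample by subtracting a divisor supported on $E$,
which takes an induction and the Campana--Peternell criterion for
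$\RR$-divisors. He proves the vanishing on $E$ by distinguishing curves of
genus $0$, $1$ and at least $2$. Non-negativity is then deduced from the last
two steps.

Later work in higher dimension offers substitutes for two of these steps.
Song--Xie--Yang \cite[Lemma~3.1]{SXY} lift eigenclasses without any
classification. Lesieutre--Satriano \cite{LS} and Hu--Zhong \cite{HZ} obtain
the Northcott property outside the augmented base locus $\mathbf{B}_+(D)$,
using the theory of \cite{ELMNP} and a proof that this locus is invariant. To
reach Theorem~\ref{thm:B} in that way, one must still identify
$\mathbf{B}_+(D)$ with $E$, for which \cite{LS} refers to \cite{Ka}, and one
must still treat the points of $E$.

We start instead from the ample height, and set
\begin{equation}
\label{eqn:limit}
  \hh_\pm(x):=\lim_{n\to+\infty}\lambda^{-n}h_H(f^{\pm n}(x)).
\end{equation}
These functions are visibly non-negative. Three observations give the rest.
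\begin{enumerate}
\item[(a)] By the Cayley--Hamilton theorem, the divisor classes $f^{n*}H$
satisfy a linear recurrence with simple dominant root $\lambda$. This produces
$D_\pm$ by an explicit formula over $K$. It also shows that the limits
\eqref{eqn:limit} exist and are height functions for $D_\pm$.
\item[(b)] On an invariant curve, an automorphism at most doubles $h_H$, up to
an additive constant. Applied to $f^{\pm k}$ with $\lambda^k>2$, this gives
$\hh_\pm=0$ on $E$.
\item[(c)] By the Riemann--Roch theorem, $h_H/\max\{1,\hh_+,\hh_-\}$ is
bounded outside \emph{some} curve. We need no information on this curve. With
finitely many exceptions, a point outside $E$ leaves it within a bounded number
of iterations, and this carries the bound to all of $X\setminus E$.
\end{enumerate}
Thus the proof uses no classification of surfaces or of curves, no Picard or
Hilbert scheme, no ampleness criterion on surfaces, and no theory of base loci.

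Several ingredients are borrowed. The upper and lower limits in
\eqref{eqn:limit} are Shibata's ample canonical heights. He compared them with
Kawaguchi's heights by building on \cite{Ka} (see \cite[\S6]{Sh}), whereas we
use them to prove the results of \cite{Ka}. A polynomial annihilating $f^*$ on
the Picard group was used to study height growth by Kawaguchi--Silverman
\cite{KS}; see also \cite{Sa} and \cite[\S3]{SXY}. The bound $\sqrt\lambda$ for
the eigenvalues on $H^1$ is well known (cf. \cite[Proposition~2.5]{SXY}), as is
Lemma~\ref{lemma:spectrum}. The telescoping sum in Lemma~\ref{lemma:sequence}
is Tate's (cf. \cite{CS}). For the finiteness of periodic curves, the
uniqueness of $\hh_D$, Theorem~\ref{thm:main}(4) and the final count, we keep
the short arguments of \cite{Ka} and \cite{Si} with minor changes. Our
contribution is the route (a)--(c), and chiefly the use of (b) and (c) in place
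of a study of the positivity of $D$ along $E$.

The first three sections are geometric. We find the recurrence in
\S\ref{sec:preliminary}, define $D_\pm$ in \S\ref{sec:nef}, and prove
Proposition~\ref{prop:A} in \S\ref{sec:periodic}. The facts we need on heights
and sequences are in \S\ref{sec:height}. Theorems~\ref{thm:B} and \ref{thm:C}
are proved in \S\ref{sec:canonical} and \S\ref{sec:arithmetic}.

\section{Preliminaries on the action of $f^*$}
\label{sec:preliminary}

Until the end of \S\ref{sec:periodic}, $K$ may be any subfield of $\CC$,
including $\CC$ itself, and $\Kb$ is its algebraic closure in $\CC$. We put
$V:=H^{1,1}(X_\CC,\RR)$ and $\Pic(X)_\RR:=\Pic(X)\otimes\RR$. Equality in
$\Pic(X)_\RR$ is written $\sim_\RR$, and $[L]\in V$ is the class of an
$\RR$-divisor $L$. We use the following standard facts (see \cite{BHPV} and
\cite[\S2.2]{Laz}).
\begin{itemize}
\item The intersection form on $V$ is $f^*$-invariant and has signature
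$(1,\dim V-1)$.
\item The group $\Pic(X)$ embeds in $\Pic(X_\CC)$, and the exponential sequence
$H^1(X_\CC,\OO)\to\Pic(X_\CC)\to H^2(X_\CC,\ZZ)$ is exact.
\item A nef $\RR$-divisor $D$ is big exactly when $(D^2)>0$, and it meets every
nef $\RR$-divisor non-negatively.
\end{itemize}

\begin{Lemma}[cf. \cite{Ca2, Mc}]
\label{lemma:spectrum}
There is an $f^*$-stable decomposition $V=\RR\nu_+\oplus\RR\nu_-\oplus W$,
where $\nu_\pm$ are non-zero isotropic vectors with
$f^*\nu_\pm=\lambda^{\pm1}\nu_\pm$, and $W$ is negative definite and orthogonal
to $\nu_\pm$.
\end{Lemma}

\begin{proof}
Let $v\in V\otimes\CC$ be an eigenvector whose eigenvalue $\beta$ has modulus
$\lambda$. Invariance of the form gives $(v,v)=(v,\bar v)=0$. So the real and
imaginary parts of $v$ span a totally isotropic subspace, which is a line
because of the signature. Hence $\beta=\pm\lambda$, and we may take $v$ real.
Being isotropic, $v$ is orthogonal to no class of positive square, so
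$(v,\kappa)$ has the same sign for all K\"ahler classes $\kappa$. Now
$\beta(v,f^*\kappa)=(v,\kappa)$ gives $\beta=\lambda$, and we put $\nu_+:=v$.

The inverse of the isometry $f^*$ is its adjoint, so it also has the eigenvalue
$\lambda$. This gives $\nu_-$. The two independent isotropic vectors $\nu_\pm$
span a plane of signature $(1,1)$, and we let $W$ be its orthogonal complement.
\end{proof}

In particular, $f^*$ has bounded orbits in $W$, and its eigenvalues on $W$ have
modulus $1$. Replacing $f$ by $f^{-1}$ keeps $\lambda$ and $W$, and
interchanges $\nu_+$ and $\nu_-$.

\begin{Proposition}
\label{prop:R}
There is a polynomial $R\in\RR[t]$, with $R(\lambda)=1$ and with all complex
roots of modulus less than $\lambda$, such that
\begin{enumerate}
\item[(1)] $R(f^*)$ acts on $V$ as the projection to $\RR\nu_+$ along
$\RR\nu_-\oplus W$;
\item[(2)] $R(f^*)$ annihilates the kernel of $\Pic(X)_\RR\to V$.
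\end{enumerate}
\end{Proposition}

\begin{proof}
Let $P\in\ZZ[t]$ be the characteristic polynomial of $f^*$ on
$H^1(X_\CC,\QQ)$, and let $\alpha$ be a root of $P$. By the Hodge
decomposition, after conjugating $\alpha$ if necessary, we have
$f^*\omega=\alpha\omega$ for a holomorphic $1$-form $\omega\neq0$. The class of
$\sqrt{-1}\,\omega\wedge\bar\omega$ in $V$ is non-zero, since it pairs
positively with a K\"ahler class. It is an eigenvector with eigenvalue
$|\alpha|^2$. Thus $|\alpha|\leq\sqrt\lambda<\lambda$.

By the Cayley--Hamilton theorem, $P(f^*)$ annihilates $H^1(X_\CC,\CC)$, and
hence its quotient $H^1(X_\CC,\OO)$. As $P$ has integer coefficients, the
exponential sequence shows that $P(f^*)$ annihilates the kernel of
$\Pic(X)\to H^2(X_\CC,\ZZ)$. Tensoring with $\RR$, we see that it annihilates
the kernel of $\Pic(X)_\RR\to V$.

Let $Q$ be the characteristic polynomial of $f^*$ on $\RR\nu_-\oplus W$. Its
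roots have modulus at most $1$. Then $R:=PQ/(P(\lambda)Q(\lambda))$ has all the
required properties.
\end{proof}

\section{Nef and big $\RR$-divisors}
\label{sec:nef}

Write $R(t)=\sum_i r_it^i$, and define an $\RR$-divisor on $X$ by
\[
  D_+:=R(f^*)H=\sum_i r_i\,f^{i*}H.
\]
Let $D_-$ be the result of the same construction for $f^{-1}$, and put
$D_0:=D_++D_-$.

\begin{Proposition}
\label{prop:D}
\begin{enumerate}
\item[(1)] We have $f^*D_\pm\sim_\RR\lambda^{\pm1}D_\pm$ and
$(D_0,H)=(D_0^2)>0$. The divisor $D_0$ is nef and big, and satisfies
\eqref{eqn:D}.
\item[(2)] If $D$ is any nef and big $\RR$-divisor satisfying \eqref{eqn:D},
then $D\sim_\RR c_+D_++c_-D_-$ with $c_+,c_->0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) We use the polynomials $P$ and $Q$ from the proof of
Proposition~\ref{prop:R}. The divisor $(f^*-\lambda)Q(f^*)H$ has class zero in
$V$, so $P(f^*)$ annihilates it in $\Pic(X)_\RR$. This says that
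$f^*D_+\sim_\RR\lambda D_+$. In the same way $f^{-1*}D_-\sim_\RR\lambda D_-$,
and \eqref{eqn:D} follows for $D_0$.

By Proposition~\ref{prop:R}(1), we have $[H]=[D_+]+[D_-]+w$ with
$[D_\pm]\in\RR\nu_\pm$ and $w\in W$. Hence
$[D_\pm]=\lim_{n\to+\infty}\lambda^{-n}[f^{\pm n*}H]$ is nef, and
\[
  (D_0,H)=(D_0^2)=(H^2)-(w^2)>0.
\]

(2) By (1), $2(D_+,D_-)=(D_0^2)>0$, so $[D_\pm]\neq0$. The operator $R(f^*)$ is
the identity on the $\lambda$-eigenspace of $f^*$ in $\Pic(X)_\RR$. By
Proposition~\ref{prop:R}(2), this eigenspace embeds in $V$, so it is spanned by
$D_+$. Likewise $D_-$ spans the $\lambda^{-1}$-eigenspace. Since \eqref{eqn:D}
means $(f^*-\lambda)(f^*-\lambda^{-1})D\sim_\RR0$, we get
$D\sim_\RR c_+D_++c_-D_-$ for some real $c_\pm$. They are positive because
$c_\pm(D_+,D_-)=(D,D_\mp)\geq0$ and $2c_+c_-(D_+,D_-)=(D^2)>0$.
\end{proof}

The next statement is Kodaira's lemma, whose proof on a surface is brief.

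\begin{Lemma}
\label{lemma:N}
We have $D_0\sim_\RR\varepsilon H+N$ for some $\varepsilon>0$ and some
effective $\RR$-divisor $N$ on $X$.
\end{Lemma}

\begin{proof}
For small $\varepsilon>0$, the divisor $D_0-\varepsilon H$ has positive square
and meets $H$ positively. Lower its coefficients slightly to obtain a
$\QQ$-divisor $G$ with the same two properties. For large and divisible $k$ we
have $(K_X-kG,H)<0$, so $h^2(kG)=h^0(K_X-kG)=0$. The Riemann--Roch theorem then
gives $h^0(kG)\geq\frac12k^2(G^2)+O(k)>0$. Thus $kG$ is linearly equivalent to
an effective divisor $G'$, and we take $N:=(D_0-\varepsilon H-G)+G'/k$.
\end{proof}

\section{Finiteness of $f$-periodic curves}
\label{sec:periodic}

We fix $\varepsilon$ and $N$ as in Lemma~\ref{lemma:N}. The first part of the
next proposition contains Proposition~\ref{prop:A}. The second part shows that
the non-periodic components of $N$ will do no harm.

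\begin{Proposition}
\label{prop:curves}
\begin{enumerate}
\item[(1)] Every $f$-periodic curve is a component of $N_\CC$. In particular,
these curves are finite in number and are defined over $\Kb$.
\item[(2)] There is an integer $m$ such that all but finitely many
$x\in(X\setminus E)(\Kb)$ satisfy $f^n(x)\notin\Supp(N)$ for some $n$ with
$|n|\leq m$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) If $f^k(C)=C$ with $k\geq1$, then
$\lambda^{\pm k}(D_\pm,C)=(f^{k*}D_\pm,C)=(D_\pm,C)$. So $(D_\pm,C)=0$, and
$(N,C)=-\varepsilon(H,C)<0$. Hence $C$ is a component of $N_\CC$.

(2) Consider the proper closed subset
\[
  Z:=\bigcap_{n\in\ZZ}f^{-n}(\Supp(N))
\]
of $X_{\Kb}$. As $X_{\Kb}$ is noetherian, $Z$ is already the intersection over
$|n|\leq m$ for some $m$. Since $f(Z)=Z$, the map $f$ permutes the finitely many
irreducible components of $Z$. Those of dimension one therefore lie in $E$, and
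$Z\setminus E$ is finite.
\end{proof}

\section{Preliminaries on heights and sequences}
\label{sec:height}

From here on $K$ is a number field. We use Weil's height machine
\cite[Theorems~B.3.2 and B.3.6]{HS}, extended to real coefficients by
linearity. It assigns to each class $L\in\Pic(Y)_\RR$ on a smooth projective
variety $Y$ a function $h_L$ on $Y(\Kb)$, well defined up to a bounded
function. Any representative is called a height function for $L$. The
properties we need are these.
\begin{enumerate}
\item[(H1)] Up to bounded functions, $h_L$ is linear in $L$ and is compatible
with pull-back by morphisms.
\item[(H2)] If $L$ is an effective $\RR$-divisor, then $h_L$ is bounded below
outside $\Supp(L)$.
\item[(H3)] If $L$ is an ample divisor, then $h_L$ is bounded below, and any
set of points on which both $h_L$ and the degree over $K$ are bounded is
finite.
\end{enumerate}
By (H3), $h:=\max\{h_H,1\}$ is again a height function for $H$, so it may
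replace $h_H$ in \eqref{eqn:limit}. For a divisor $L$ on $X$, both $kH+L$ and
$kH-L$ are ample when $k$ is large. By (H1) and (H3), we conclude that
\begin{equation}
\label{eqn:dominate}
  |h_L|/h\ \text{ is bounded on $X(\Kb)$ for every }L\in\Pic(X)_\RR.
\end{equation}

The following lemma extends Tate's limit to recurrences of higher order. We
keep the polynomial $R=\sum_ir_it^i$ of Proposition~\ref{prop:R}.

\begin{Lemma}
\label{lemma:sequence}
Let $(a_n)_{n\geq0}$ be a real sequence, and put $b_n:=\sum_ir_ia_{n+i}$.
Suppose that $|b_{n+1}-\lambda b_n|\leq c$ for all $n$. Then $\lambda^{-n}a_n$
converges to a limit $\ell$, and $|\ell-b_0|\leq c/(\lambda-1)$.
\end{Lemma}

\begin{proof}
We have $|\lambda^{-n-1}b_{n+1}-\lambda^{-n}b_n|\leq c\lambda^{-n-1}$. So
$\lambda^{-n}b_n$ has a limit $\ell$, and $|\ell-b_0|\leq c/(\lambda-1)$.

The polynomial $R$ is a product of factors $(t-\mu)/(\lambda-\mu)$ with
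$|\mu|<\lambda$. Thus $(b_n)$ arises from $(a_n)$ by finitely many operations
\[
  (u_n)\longmapsto(u_n'),\qquad u_n':=\frac{u_{n+1}-\mu u_n}{\lambda-\mu},
\]
on complex sequences. It is enough to show that $\lambda^{-n}u_n'\to\ell$
implies $\lambda^{-n}u_n\to\ell$. Put $e_n:=\lambda^{-n}u_n-\ell$. Then
\[
  \lambda e_{n+1}-\mu e_n=(\lambda-\mu)(\lambda^{-n}u_n'-\ell)\longrightarrow0.
\]
So $|e_{n+1}|\leq(|\mu|/\lambda)|e_n|+o(1)$, and $|\mu|/\lambda<1$ gives
$e_n\to0$.
\end{proof}

\section{Canonical heights as limits}
\label{sec:canonical}

We now establish the properties of the limits \eqref{eqn:limit}.
Theorems~\ref{thm:B} and \ref{thm:C} will be read off from them.

\begin{Theorem}
\label{thm:main}
\begin{enumerate}
\item[(1)] The limits $\hh_\pm$ exist on $X(\Kb)$. They are non-negative height
functions for $D_\pm$, and $\hh_\pm\circ f=\lambda^{\pm1}\hh_\pm$.
\item[(2)] Both vanish at the $f$-periodic points and on $E(\Kb)$.
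\item[(3)] Put $M:=\max\{1,\hh_+,\hh_-\}$. There is a constant $A\geq1$ with
\[
  A^{-1}M\leq h\leq AM\qquad\text{on }(X\setminus E)(\Kb).
\]
\item[(4)] If $x\in(X\setminus E)(\Kb)$ is not $f$-periodic, then $\hh_+(x)>0$
and $\hh_-(x)>0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In (1), (2) and (4) we treat $\hh_+$. The statements on $\hh_-$ follow on
replacing $f$ by $f^{-1}$.

(1) By (H1), $h_+:=\sum_ir_i\,h\circ f^i$ is a height function for $D_+$. Since
$f^*D_+\sim_\RR\lambda D_+$, there is a constant $c$ with
$|h_+\circ f-\lambda h_+|\leq c$. Apply Lemma~\ref{lemma:sequence} to
$a_n=h(f^n(x))$, for which $b_n=h_+(f^n(x))$. It shows that $\hh_+(x)$ exists
and that $|\hh_+(x)-h_+(x)|\leq c/(\lambda-1)$. The other two assertions are
clear from the definition of $\hh_+$.

(2) The assertion on periodic points is clear. Let $C$ be an $f$-periodic
curve. Choose $k\geq1$ with $f^k(C)=C$ and $\lambda^k>2$, and put $g:=f^k$. The
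class $2H-g^*H$ has degree $(H,C)>0$ on $C$, so its pull-back to the
normalization of $C$ is ample. By (H1) and (H3), there is $c'\geq0$ such that
$h\circ g\leq2h+c'$ on $C(\Kb)$. Hence $h(g^n(x))+c'\leq2^n(h(x)+c')$ for
$x\in C(\Kb)$, and
\[
  \hh_+(x)=\lim_{n\to+\infty}\lambda^{-kn}h(g^n(x))=0.
\]

(3) The function $M/h$ is bounded by (1) and \eqref{eqn:dominate}. For the
other inequality, note that $\hh_++\hh_--\varepsilon h$ is a height function
for $N$. By (H2), there is $c_1>0$ with $h\leq c_1M$ outside $\Supp(N)$. Take
$m$ from Proposition~\ref{prop:curves}(2). By \eqref{eqn:dominate}, there is
$c_2>0$ with $h\circ f^{-n}\leq c_2h$ for all $|n|\leq m$. If
$f^n(x)\notin\Supp(N)$ and $|n|\leq m$, then
\[
  h(x)\leq c_2\,h(f^n(x))\leq c_1c_2\,M(f^n(x))\leq c_1c_2\lambda^m\,M(x).
\]
This covers all but finitely many $x\in(X\setminus E)(\Kb)$. Since $M\geq1$, a
larger constant covers the remaining ones.

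(4) Suppose that $\hh_+(x)=0$. Then $M(f^n(x))\leq M(x)$ for all $n\geq0$. The
points $f^n(x)$ are defined over $K(x)$, and they avoid $E$ because $f(E)=E$.
By (3) and (H3), the set $\{f^n(x)\mid n\geq0\}$ is finite. As $f$ is
injective, $x$ is $f$-periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:D}, a divisor $D$ as in the theorem exists, and each
one satisfies $D\sim_\RR c_+D_++c_-D_-$ with $c_\pm>0$. Put
\[
  \hh_D:=c_+\hh_++c_-\hh_-.
\]
Theorem~\ref{thm:main}(1) gives (i), (ii) and (iii), and
Theorem~\ref{thm:main}(2)(4) gives (iv). An upper bound on $\hh_D$ gives one on
$M$, and hence one on $h$ outside $E$ by Theorem~\ref{thm:main}(3). So (v)
follows from (H3).

Finally, let $\delta$ be the difference of two functions satisfying (i) and
(ii). It is bounded by (i), and
$(\lambda+\lambda^{-1})\sup|\delta|\leq2\sup|\delta|$ by (ii). Since
$\lambda+\lambda^{-1}>2$, we get $\delta=0$.
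\end{proof}

\section{Arithmetic properties of orbits}
\label{sec:arithmetic}

It remains to prove Theorem~\ref{thm:C}. Let $M$ and $A$ be as in
Theorem~\ref{thm:main}(3), and let $x\in(X\setminus E)(\Kb)$.

\subsection{Periodic points}
If $x$ is $f$-periodic, then $M(x)=1$, so $h_H(x)\leq A$. This is
Theorem~\ref{thm:C}(1).

\subsection{Non-periodic points}
Suppose that $x$ is not $f$-periodic. Then $p:=\hh_+(x)$ and $q:=\hh_-(x)$ are
positive, and $M(f^n(x))=\max\{1,\lambda^np,\lambda^{-n}q\}$. For $T\geq1$, the
integers $n$ with $M(f^n(x))\leq T$ therefore form the set
\[
  I(T):=\{n\in\ZZ\mid\log_\lambda(q/T)\leq n\leq\log_\lambda(T/p)\}.
\]
For $T\geq A$, Theorem~\ref{thm:main}(3) gives
\begin{equation}
\label{eqn:sandwich}
  I(T/A)\subseteq\{n\in\ZZ\mid h_H(f^n(x))\leq T\}\subseteq I(AT).
\end{equation}
As $T\to+\infty$, each of the two outer sets contains $\log_\lambda T+O(1)$
positive integers. So $N^+_{f,x}(T)=\log T/\log\lambda+O(1)$, with a constant
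depending on $x$. This proves Theorem~\ref{thm:C}(2).

The inclusions \eqref{eqn:sandwich} also count the whole orbit. The number of
integers in a closed interval differs from its length by at most $1$. Hence,
for $T\geq A\max\{1,\sqrt{pq}\}$,
\[
  \left|\,\#\{n\in\ZZ\mid h_H(f^n(x))\leq T\}
  -\frac{2\log T-\log\bigl(\hh_+(x)\hh_-(x)\bigr)}{\log\lambda}\right|
  \leq1+\frac{2\log A}{\log\lambda}.
\]
The right-hand side does not depend on $x$, and rescaling $\hh_\pm$ by $c_\pm$
changes the main term only by a constant. This is the estimate of
\cite[Theorem~6.5(2)]{Ka}.

\end{document}
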